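\documentclass[english]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exmp}[lem]{Example}
\newtheorem{constr}[lem]{Construction}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\lng}{\mathrm{lg}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

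\title{Extended Affine Weyl Groups: Hurwitz Orbits and a Sharp
Presentation by Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An extended affine Weyl group (EAWeG) is known to have the presentation
by conjugation exactly when its extended affine root system (EARS) is
minimal. We determine, in every type and nullity, what the conjugation
relations achieve without the relations $r^2=1$. Two words generating the
same irreducible root system are connected by them if and only if they
have the same product and the same number of entries in each orbit. We
also determine which values of these invariants occur. It follows that an
EARS is minimal if and only if every relation of length $n$ can be reduced
to the empty word through words of length at most $n+2$. This bound is
optimal, except in nullity at most $1$ and for three types in nullity $2$,
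where $n$ suffices.
\end{abstract}

\section{Introduction}

Let $R$ be an extended affine root system (EARS) in the sense of
\cite{AABGP}, with nullity $\nu$, set of anisotropic roots $R^\times$ and
Weyl group $\calW$. A \emph{word} is a finite sequence
$\ba=(\alpha_1,\dots,\alpha_n)$ of anisotropic roots, each taken up to
sign. Its \emph{product} is $w(\ba)=r_{\alpha_1}\cdots r_{\alpha_n}$, and
it is a \emph{relation} if $w(\ba)=1$. Two kinds of operations preserve
the product:
\begin{enumerate}
\item a \emph{move} replaces adjacent entries $(\alpha,\beta)$ by
$(r_\alpha\beta,\alpha)$, or conversely;
\item an \emph{insertion} or \emph{deletion} adds or removes two adjacent
entries $(\alpha,\alpha)$.
\end{enumerate}
Words modulo both kinds of operations form the group
\begin{equation*}
\widehat\calW=\big\langle(\hat r_\alpha)_{\alpha\in R^\times}~\big|~
\hat r_\alpha=\hat r_{-\alpha},~~\hat r_\alpha^2=1,~~
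\hat r_\alpha\hat r_\beta=\hat r_{r_\alpha\beta}\hat r_\alpha\big\rangle,
\end{equation*}
and $\calW$ has the \emph{presentation by conjugation} if
$\widehat\calW\to\calW$ is injective. Words connected by moves alone will
be called \emph{equivalent}, written $\ba\sim\bb$. The equivalence classes
are the orbits of the Hurwitz action of the braid groups.

{\sc Hofmann} \cite{H1} proved that $\calW$ has the presentation by
conjugation if and only if $R$ is \emph{minimal}, which means that there
is no orbit $O\subseteq R^\times$ such that the reflections of
$R^\times\setminus O$ generate $\calW$. Various classes of EARSs were
treated in \cite{Kr,A1,A2,AS1}. Further criteria are given in
\cite{AS2,APT}, and the kernel of $\widehat\calW\to\calW$ is studied by
means of abelianizations in \cite{H2,H3}. These results concern the group
$\widehat\calW$, so they allow any number of insertions. We strengthen the
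theorem of \cite{H1} by finding out exactly what can be done with no
insertion, and by showing that for relations one additional pair at a time
is always enough. The following holds in all types and nullities.
\begin{enumerate}
\item[a)] Two words are equivalent if and only if they generate the same
root subsystem, have the same number of entries in each of its orbits, and
have the same product on each of its irreducible components
(Theorem~\ref{thm:unique}). We determine which values of these invariants
occur (Theorem~\ref{thm:exist}). This describes completely the monoid
defined by the conjugation relations.
\item[b)] A relation of length $n$ that holds in $\widehat\calW$ can be
reduced to the empty word through words of length at most $n+2$
(Theorem~\ref{thm:even}). Every relation can be so reduced if and only if
$R$ is minimal (Theorem~\ref{thm:main}).
\item[c)] The bound $n+2$ for the relations of $\widehat\calW$ can be
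lowered to $n$ if and only if $\nu\le1$, or $\nu=2$ and $R$ has type
$A_1$, $BC_1$ or $A_2$ (Theorem~\ref{thm:sharp}).
\end{enumerate}

The model for a) is a conjecture of {\sc Lewis} on finite Coxeter groups
(see \cite{Le} and \cite{DL}~Conjecture~1.1), whose crystallographic case
is the case $\nu=0$ of Theorem~\ref{thm:unique}. Coxeter elements and
parabolic quasi-Coxeter elements of finite groups are treated in
\cite{LR,BGRW,WY,DL}, and the types $B$ and $D$ in \cite{W3}. For results
on reduced factorizations in nullity $1$ see \cite{W1,W2}. In nullity $2$,
{\sc Baumeister} and {\sc Wegener} \cite{BW} prove transitivity on the
reduced factorizations of a Coxeter transformation for the types $D_4$,
$E_6$, $E_7$, $E_8$; our $\calW$ is their hyperbolic cover. For $\nu\ge2$
the literal analogue of the conjecture is false, since the products on the
components are additional invariants (Example~\ref{exmp:counter}).

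Our proofs use neither the theorem of \cite{H1} nor these results on
Hurwitz orbits. We raise the nullity until the two given words become
linearly independent. Then we match their entries one by one, each time
using a suitable action of the Weyl group on a Euclidean space.

\section{Root Systems and Words}

In this section we fix a class of root systems that is closed under the
constructions needed later. We describe the orbits by means of two
lattices, and the product of a word by means of a bilinear form.

Let $\calV$ be a finite dimensional real vector space with a positive
semi-definite form $(\cdot,\cdot)$ and radical $\calV^0$. A bar denotes
images in $\calV/\calV^0$. Put $q(x)=(x,x)/2$ and
$\alpha^\vee=\alpha/q(\alpha)$. As in the definition of an EAWeG, the
reflections $r_\alpha v=v-(v,\alpha^\vee)\alpha$ act on a space
$V\supseteq\calV$ of dimension $\dim\calV+\dim\calV^0$ to which the form
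has been extended non-degenerately.

\begin{defn}
A set $\Delta\subseteq\calV\setminus\calV^0$ is a \emph{root system} if
$r_\alpha\Delta=\Delta$ for all $\alpha\in\Delta$, the group $\Z\Delta$ is
discrete, and $\ol\Delta$ is a reduced finite crystallographic root system
in its span. Its reflections generate its Weyl group $\calW_\Delta$, whose
orbits in $\Delta$ are the \emph{orbits of $\Delta$}. The
\emph{components} of $\Delta$ are the preimages in $\Delta$ of the
irreducible components of $\ol\Delta$. If there is exactly one, $\Delta$
is \emph{irreducible}.
\end{defn}

\begin{exmp}
If $R$ is an EARS of reduced type, then $R^\times$ is an irreducible root
system (see \cite{AABGP}~Chapter~II). In type $BC_\ell$ we halve the extra
long roots, as in \cite{H1}. Since twice an anisotropic root is never a
root, this is a $\calW$-equivariant bijection from $R^\times$ onto an
irreducible root system, and it does not change the reflections. We
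identify $R^\times$ with its image.
\end{exmp}

Let $\Delta$ be irreducible. We scale the form so that $q=1$ on the short
roots and $q=k\in\{2,3\}$ on the long roots. If there is only one length,
all roots are short and $k=2$. Set
\begin{equation*}
Q=\Z\Delta,\qquad Q'=k\Z\Delta^\vee=k\Z\Delta_\sh+\Z\Delta_\lng,
\qquad\text{so that}\quad kQ\subseteq Q'\subseteq Q.
\end{equation*}
If there are two lengths, the \emph{dual} of $\Delta$ is
$k\Delta_\sh\cup\Delta_\lng$, with the form divided by $k$. It has the
same reflections as $\Delta$. Short and long are interchanged, and
$(Q,Q')$ is replaced by $(Q',kQ)$.

\begin{defn}
The \emph{residue} of a short root is its class in $Q/Q'$, and that of a
long root is its class in $Q'/kQ$. A length, and every root or orbit of
that length, is called \emph{special} if any two roots of that length in
$\ol\Delta$ are proportional or orthogonal.
\end{defn}

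The special roots are the short roots in types $A_1$ and $B_\ell$ and the
long roots in type $C_\ell$, where $\ell\ge2$. They only occur for $k=2$.
The next lemma is a version of the orbit computation in
\cite{H1}~Section~4. It rests on the formula
\begin{equation}\label{eq:transl}
r_\beta r_{\beta+\sigma}\,y=y-(y,\beta^\vee)\sigma
\qquad(y\in\calV,~\sigma\in\calV^0).
\end{equation}

\begin{lem}\label{lem:orbit}
Let $\Delta$ be irreducible and let $x\in\calV$ with
$\ol x\in\ol\Delta_\sh$. Put $X=Q'$ if the short roots are special, and
$X=Q$ otherwise. Then
$\calW_\Delta x=\{y\in x+X:\ol y\in\ol\Delta_\sh\}$.
\end{lem}

\begin{proof}
For $\beta\in\Delta$ the numbers $(y,\beta^\vee)$ with
$y\in\calW_\Delta x$ generate $c_\beta\Z$, where $c_\beta=2$ if $\beta$ is
short and special, and $c_\beta=1$ otherwise. Since
$X=\sum_\beta c_\beta\Z\beta$, this gives the inclusion $\subseteq$.

The Weyl group fixes $\calV^0$ pointwise. So
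$T=\{\tau\in\calV^0:x+\tau\in\calW_\Delta x\}$ is a group, and it depends
only on the orbit of $x$. A lift to $\Delta$ of a base of $\ol\Delta$
generates a finite subsystem $\dot\Delta$ that maps onto $\ol\Delta$ and
whose span meets $\calV^0$ trivially. Write $\beta\in\Delta$ as
$\dot\beta+\sigma$ with $\dot\beta\in\dot\Delta$ and $\sigma\in\calV^0$.
Then $c_\beta\sigma\in T$ by (\ref{eq:transl}). Hence
$X\subseteq\spann\dot\Delta\oplus T$ and $X\cap\calV^0\subseteq T$. As
$\calW_\Delta$ is transitive on $\ol\Delta_\sh$, the other inclusion
follows.
\end{proof}

Applying this to $\Delta$ and to its dual, we obtain:

\begin{cor}\label{cor:crit}
In an irreducible root system $\Delta$, the roots of a non-special length
form one orbit. Two roots of the same special length lie in the same orbit
if and only if they have the same residue. The set $\Delta$ is determined
by $\ol\Delta$, $Q$, $Q'$ and the residues of its special roots.
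\end{cor}

A word $\ba$ \emph{generates} the smallest root system $\Delta(\ba)$
containing its entries. The \emph{multiplicity} of an orbit of
$\Delta(\ba)$ is the number of entries in it; this number is positive.
Moves preserve $\Delta(\ba)$ and the multiplicities. We will use the
following simple facts freely, also for tuples of reflections.
\begin{itemize}
\item An entry can be carried to any position, either keeping this entry
unchanged or keeping all the other entries unchanged.
\item A \emph{pair} $(\alpha,\alpha)$ can be carried to any position with
no entry changed. It can be replaced by $(g\alpha,g\alpha)$ for any $g$ in
the group generated by the reflections of the other entries. Indeed
$(\alpha,\alpha,\beta)\sim(\beta,\alpha,\alpha)
\sim(r_\beta\alpha,r_\beta\alpha,\beta)$.
\end{itemize}

The following construction is that of the Seifert form and the variation
operator in Picard--Lefschetz theory.

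\begin{constr}\label{constr:var}
Let $\ba=(\alpha_1,\dots,\alpha_n)$ be a word with chosen signs and with
product $w$. Define $F:\R^n\to\calV$ by $Fe_i=\alpha_i$, and a
non-degenerate bilinear form $L$ on $\R^n$ by
\begin{equation*}
L(e_i,e_j)=(\alpha_i,\alpha_j)~\text{ if }i<j,\qquad
L(e_i,e_i)=q(\alpha_i),\qquad L(e_i,e_j)=0~\text{ if }i>j.
\end{equation*}
Then $L(x,y)+L(y,x)=(Fx,Fy)$. For $\xi\in\calV^*$ define
$\iota\xi=\sum u_ie_i$ by $L(\cdot,\iota\xi)=\xi\circ F$, that is, by
\begin{equation}\label{eq:rec}
u_i=\xi(\alpha_i^\vee)-\sum_{j>i}(\alpha_i^\vee,\alpha_j)u_j.
\end{equation}
We can write $\xi=(\cdot,v)$ with $v\in V$. Descending induction on $i$
gives $r_{\alpha_i}\cdots r_{\alpha_n}v=v-\sum_{j\ge i}u_j\alpha_j$. So
the \emph{variation} $\var_w:=F\iota:\calV^*\to\calV$ satisfies
\begin{equation}\label{eq:var}
wv=v-\var_w\xi,\qquad w\xi=\xi-(\cdot,\var_w\xi).
\end{equation}
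Thus two words have the same product if and only if they have the same
variation. In particular this does not depend on the ambient space, and we
may replace $\calV$ by the span of the entries.

If $\ba$ is a basis of $\calV$, we regard $L$ as a form on $\calV$. Then
$\var_w$ is bijective and $L(\cdot,\var_w\xi)=\xi$. Hence \emph{all bases
of $\calV$ with product $w$ define the same form $L$ on $\calV$}.
\end{constr}

Now let $\ba$ generate an irreducible root system $\Delta$. Put $M=\Z^n$
and $N=M\cap\ker F$. Let $M'$ be spanned by the $ke_i$ with $\alpha_i$
short and the $e_i$ with $\alpha_i$ long. Then $FM=Q$ and $FM'=Q'$. The
form $L$ is integral on $M$ and alternating on $N$, and its values are
divisible by $k$ when one argument lies in $M'$. For a prime $p$ set
\begin{equation*}
(M_p,Q_p)=
\begin{cases}
(M/pM,\;Q/pQ)&\text{if }p\ne k,\\
(M/M',\;Q/Q')&\text{if }p=k.
\end{cases}
\end{equation*}
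So $\dim M_p$ is $n$ for $p\ne k$, and is the number of short entries for
$p=k$. The form $L$ induces a non-degenerate form on $M_p$, as its matrix
is triangular with invertible diagonal. If the short roots are special,
the form on $M_2$ is the standard scalar product.

The kernel $N_p$ of the surjection $F:M_p\to Q_p$ is the image of $N$. The
rule $L(\cdot,\iota_p\xi)=\xi\circ F$ defines an isomorphism $\iota_p$
from $Q_p^*$ onto $N_p^\perp=\{u\in M_p:L(N_p,u)=0\}$.

\begin{lem}\label{lem:rank}
The map $\var_{w,p}:=F\iota_p:Q_p^*\to Q_p$ depends only on $\Delta$ and
$w$. With $b_p(w):=\dim Q_p+\dim\ker\var_{w,p}$ we have
\begin{equation*}
\rank(L|_{N_p})=\dim M_p-b_p(w).
\end{equation*}
\end{lem}

\begin{proof}
An element of $Q_p^*$ has a lift $\xi:Q\to\Z$ with $\xi(Q')\subseteq k\Z$.
By (\ref{eq:rec}) we have $\iota\xi\in M$. So the image of the given
element under $\var_{w,p}$ is the class of $\var_w\xi$. The radical of
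$L|_{N_p}$ is $N_p\cap N_p^\perp=\iota_p(\ker\var_{w,p})$, which gives the
formula.
\end{proof}

\begin{lem}\label{lem:coset}
Let $u_0\in M$ and $c\in\{1,2\}$. Suppose that for every prime $p$ the
image of $u_0+cN$ in $M_p$ is not contained in $N_p^\perp$. Then
$L(N,u)=\Z$ for some $u\in u_0+cN$.
\end{lem}

\begin{proof}
The functionals $L(\cdot,u)|_N$ with $u\in u_0+cN$ form a coset $\phi+Z$
in $\mathrm{Hom}(N,\Z)\cong\Z^m$ that lies in no $p\Z^m$. We need a
primitive vector in it. If $Z=0$, then $\phi$ is primitive. Otherwise $Z$
has rank at least $2$, since $L|_N$ is alternating. Choose coordinates
with $Z=d_1\Z\times\dots\times d_m\Z$, where $d_1\mid d_2\mid\cdots$ and
$d_2\ne0$. We may assume $\phi_2\ne0$. Put $g=\gcd(\phi_2,\dots,\phi_m)$.
No prime divides all of $\phi_1$, $d_1$ and $g$. If $t$ is the product of
the primes that divide $g$ but not $\phi_1$, then $\phi_1+td_1$ is coprime
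to $g$.
\end{proof}

\section{Euclidean Reflection Groups}\label{sec:euclid}

In this section we bring tuples of affine reflections into a normal form
with respect to a point. The result to be used most is
Proposition~\ref{prop:vertex}.

Let $\Delta$ be a root system spanning $\calV$, and let
$\lambda\in\calV^*$ be integral on $\Delta$. The Weyl group acts on
\begin{equation*}
E_\lambda=\{\lambda+(\cdot,x):x\in\calV\}\subseteq\calV^*.
\end{equation*}
We identify $E_\lambda$ with the Euclidean space $\ol\calV$, so that
$\lambda$ becomes the origin $o$. Then $r_\alpha$ acts as the orthogonal
reflection whose mirror is given by $(\ol\alpha,x)+\lambda(\alpha)=0$. It
fixes $o$ if and only if $\lambda(\alpha)=0$. Every word has as its
\emph{image} a tuple of such reflections, and moves on the image lift to
moves on the word. All tuples in this section are of this kind.

The group $\Gamma$ generated by such a tuple lies in an affine Weyl group,
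so \cite{Bou}~Ch.~V~\S3 applies to it. It is transitive on its chambers,
and a closed chamber meets every orbit exactly once. The stabilizer
$\Gamma_o$ is transitive on the \emph{chambers at $o$}, that is, those
with $o$ in their closure. It is generated by the reflections in the walls
through $o$ of any one of them.

The first lemma is a metric version of an argument with the Bruhat graph
from \cite{BDSW,WY}.

\begin{lem}\label{lem:peak}
Every tuple is equivalent to one of the form
\begin{equation*}
(s_1,s_1,\dots,s_j,s_j,\;t_1,\dots,t_m,\;\bu),
\end{equation*}
where the entries of $\bu$ fix $o$ and
$0<|t_1o|<|t_1t_2o|<\dots<|t_1\cdots t_mo|$. In particular $m=0$ if the
product of the tuple fixes $o$.
\end{lem}

\begin{proof}
By induction on the length we may assume that no equivalent tuple contains
a pair or an entry fixing $o$. Choose an equivalent tuple
$(t_1,\dots,t_m)$ for which $\sum|x_i|^2$ is minimal, where
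$x_i=t_1\cdots t_io$. This is possible because $\Gamma o$ lies in a
lattice. We have $|x_1|>|x_0|=0$. If the assertion fails, then
$|x_{i-1}|<|x_i|\ge|x_{i+1}|$ for some $i$.

Put $g=t_1\cdots t_{i-1}$ and $D=\langle t_i,t_{i+1}\rangle$. Moves at the
positions $i,i+1$ can replace $t_i$ by any reflection $t$ of the dihedral
group $D$. This replaces $x_i$ by $gto$ and keeps the other $x_h$. No such
$t$ fixes $o$, so $Do$ has one point in each chamber of $D$. Thus $gDo$
lies on a circle or a line, along which the points $gto$ alternate with
the remaining points. Two distinct ones among the remaining points are
$x_{i-1}$ and $x_{i+1}$.

In the case of a line, consider the open segment between these two points.
On a circle the norm is not constant, as $|x_{i-1}|<|x_i|$, and we
consider an open arc between them that avoids the point of largest norm.
All points of this segment or arc have norm less than
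$\max(|x_{i-1}|,|x_{i+1}|)\le|x_i|$. One of them has the form $gto$,
contrary to minimality.
\end{proof}

The second lemma adapts the reduction to the canonical generators of a
reflection subgroup (see \cite{Dy}).

\begin{lem}\label{lem:walls}
Let $\Gamma$ be generated by $(s_1,s_1,\dots,s_j,s_j,\bu)$, where the
entries of $\bu$ fix $o$. By conjugating pairs with other entries, and by
adding to $\bu$ the pairs that fix $o$, one can achieve the following:
$\bu$ generates $\Gamma_o$, and the mirrors of the $s_i$ are, up to
repetition, exactly the walls not through $o$ of some chamber at $o$.

The same holds if the tuple has an additional single entry $s_0$ whose
mirror is nearest to $o$ among the mirrors of $\Gamma$ not through $o$.
This entry stays unchanged and is counted among the $s_i$.
\end{lem}

\begin{proof}
Use the permitted operations to minimize the sum of the distances from $o$
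to the mirrors of the pairs, and add to $\bu$ all pairs that fix $o$. Let
$f_i$ be the affine function with unit gradient that vanishes on the
mirror of $s_i$ and has $f_i(o)>0$. We write $(f,f')$ for the scalar
product of the gradients. Choose a simple system $h_1,\dots,h_m$ of unit
linear functions for the finite reflection group $P$ generated by $\bu$.
If $s_0$ is present, choose it so that $(f_0,h_l)\le0$ for all $l$.
Conjugating the pairs by elements of $P$, which does not change the
distances, we obtain $(f_i,h_l)\le0$ for all $i$ and $l$.

Suppose $f_i\ne f_{i'}$ and $c=(f_i,f_{i'})>0$. We may assume
$f_i(o)\ge f_{i'}(o)$ and $i\ne0$. Then $0<cf_{i'}(o)<f_i(o)$, since
equality on the right would force $f_i=f_{i'}$. Conjugating the $i$-th
pair with $s_{i'}$ lowers its distance to $|f_i(o)-2cf_{i'}(o)|$, a
contradiction.

So any two distinct functions among the $f_i$ and $h_l$ have a
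non-positive scalar product. As their gradients are multiples of roots, it
equals $-\cos(\pi/d)$ with $d\in\{2,3,4,6,\infty\}$. The set $C$ on which
all these functions are positive has $o$ in its closure. By the positivity
of roots in the geometric representation of a Coxeter group
(\cite{Hum}~Section~5.4), every $\Gamma$-translate of one of the functions
is a linear combination of them with coefficients of one sign. Hence no
mirror meets $C$, and $C$ is a chamber. Each of the functions defines a
wall, since orthogonal projection to its mirror does not decrease the
other functions on $C$. In particular $\Gamma_o=P$.
\end{proof}

\begin{prop}\label{prop:vertex}
Let $\Gamma$ be generated by a reflection $s$ with $so\ne o$ and a set $Y$
of reflections fixing $o$. Then $Y$ generates $\Gamma_o$.

Let $\bt$ be a tuple generating $\Gamma$. Suppose that $s$ is conjugate in
$\Gamma$ to an element of $\Gamma_o$, or that at most two entries of $\bt$
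are conjugate to $s$.
\begin{enumerate}
\item If the product of $\bt$ maps $o$ to $so$, then $\bt\sim(s,\bu)$ for
some $\bu$ generating $\Gamma_o$.
\item If the product of $\bt$ fixes $o$, then $\bt\sim(s,s,\bu)$ for some
$\bu$ generating $\Gamma_o$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:walls} to the tuple $(s,s,Y)$. Its pair can only be
conjugated by elements of $\langle Y\rangle$. So $Y$ generates $\Gamma_o$,
and there is a chamber $C$ at $o$ whose only wall not through $o$ is the
mirror of $s$.

Let $x\in\Gamma o\setminus\{o\}$ have minimal norm. After applying an
element of $\Gamma_o$, no wall through $o$ separates $x$ from $C$. As $x$
is not in the closure of $C$, the mirror of $s$ separates $x$ from $o$. So
$|sx|<|x|$ and therefore $x=so$. Thus $so$ has minimal norm in
$\Gamma o\setminus\{o\}$. In particular the mirror of $s$ is nearest to
$o$ among those not through $o$.

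Now apply Lemma~\ref{lem:peak} to $\bt$. In case (ii) we get $m=0$. In
case (i) the minimality of $|so|$ gives $m=1$ and $t_1o=so$, so $t_1=s$.
By Lemma~\ref{lem:walls} we may assume that $\bu$ generates $\Gamma_o$ and
that all other entries are equal to the reflection in the unique wall not
through $o$ of some chamber at $o$. In case (i) this reflection is $s$. In
case (ii) there is at least one pair outside $\bu$, and we conjugate these
pairs to $(s,s)$ by an element of $\Gamma_o$.

So $\bt\sim(s,\dots,s,\bu)$. If $s$ occurs at least three times, then by
hypothesis $s$ is conjugate into $\Gamma_o$. We can then conjugate a pair
$(s,s)$ into $\Gamma_o$, since the other entries generate $\Gamma$.
Repeating this gives the result.
\end{proof}

\section{The Conjugation Relations}

In this section we classify words up to equivalence. We first treat
linearly independent words and then reduce the general case to them. At
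the end we determine which invariants occur.

\begin{defn}
Two words are \emph{similar} if they generate the same irreducible root
system and have the same multiplicities and the same product.
\end{defn}

\begin{prop}\label{prop:indep}
Similar words with linearly independent entries are equivalent.
\end{prop}

\begin{proof}
Let $\ba=(\alpha_1,\dots,\alpha_n)$ and $\bb=(\beta_1,\dots,\beta_n)$ be
similar bases of $\calV$, generating $\Delta$. We use induction on $n$,
the case $n=1$ being trivial. By Construction~\ref{constr:var} all words
equivalent to $\ba$ or $\bb$ define the same form $L$ on $\calV$.

Call an entry of a word \emph{redundant} if its omission does not change
the finite root system generated in $\ol\calV$. If $\bb$ has a redundant
entry, select it. Otherwise select an entry whose omission leaves an
irreducible system, for instance a leaf of a spanning tree of the graph
joining non-orthogonal entries. Carry the selected entry to the front,
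keeping the others unchanged, and call the result $\bb$ again. Then the
tail $\bb_0=(\beta_2,\dots,\beta_n)$ generates an irreducible finite root
system $\Psi$ in $\ol\calV$. Moreover $\Psi=\ol\Delta$, or the word
$\bb_0$ has no redundant entry.

The functional $\lambda=L(\cdot,\beta_1^\vee)$ takes the values
$1,0,\dots,0$ on $\bb$. So the image of $\bb$ on $E_\lambda$ consists of a
reflection $s$ with $so\ne o$, followed by reflections fixing $o$. The
image of $\ba$ generates the same group $\Gamma$, and its product maps $o$
to $so$. Both images have the same number of entries conjugate to $s$. If
this number exceeds one, then $s$ is conjugate into $\Gamma_o$. By
Proposition~\ref{prop:vertex} we may thus assume that the image of
$\ba_0=(\alpha_2,\dots,\alpha_n)$ generates $\Gamma_o$, as does that of
$\bb_0$. Now $\lambda$ and $L(\cdot,\alpha_1)$ both vanish on $\ba_0$, so
they are proportional. As $L$ is non-degenerate, $\alpha_1=\pm\beta_1$.

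It remains to show that $\ba_0$ and $\bb_0$ are similar. They have the
same product. Both generate the finite root system $\Psi$, since they give
the same group $\Gamma_o$. Both are bases of $Q\cap\ker\lambda$, and their
coroots are bases of $\Z\Delta^\vee\cap\ker\lambda$. So $\Delta(\ba_0)$
and $\Delta(\bb_0)$ have the same lattices $Q_0$ and $Q_0'$, and both
words have $\dim Q_0/Q_0'$ short entries. By Corollary~\ref{cor:crit} it
suffices to show that, for each special length of $\Psi$, the entries of
this length have the same multiset of residues in both words.

{\it Case $\Psi=\ol\Delta$:} The natural maps $Q_0/Q_0'\to Q/Q'$ and
$Q_0'/kQ_0\to Q'/kQ$ are injective. The multisets agree for $\ba$ and
$\bb$, and the same entry has been removed from both.

{\it Case $\bb_0$ has no redundant entry:} The reflections of a special
length generate a normal subgroup of the Weyl group of $\Psi$ that fixes
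every root of this length up to sign. So the group generated by the
entries of $\bb_0$ not of this length is transitive on these roots up to
sign. A second entry of the special length would therefore be redundant.
Hence $\bb_0$ has exactly one such entry, and so has $\ba_0$. The group of
residues for this length then has order $2$, and both entries represent
its non-zero element.
\end{proof}

The next step is an analogue of Witt's extension theorem for the forms $L$
of two similar words.

\begin{prop}\label{prop:lift}
Let $\ba$ and $\bb$ be similar and linearly dependent, with span $\calV$.
Possibly after passing to the dual, they are the projections of two
similar words spanning $\calV\oplus\R$, where the summand $\R$ is added to
the radical.
\end{prop}

\begin{proof}
After moves we may assume that $\alpha_i$ and $\beta_i$ lie in the same
orbit for every $i$. Then $M$ and $M'$ are the same for both words. We
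distinguish the other objects by subscripts. Let $w$ be the common
product.

Choose $z\in N_\bb$ that is primitive in $M$. If $z\in M'$, then there are
two lengths and we pass to the dual, which replaces $(M,M')$ by $(M',kM)$.
So we may assume $z\notin M'$. Then $z$ is non-zero in every $M_p$, and
there is $v\in M$ with $L_\bb(z,v)=1$. We claim that there is $u\in M$
with
\begin{equation}\label{eq:u}
F_\ba u=F_\bb v,\qquad L_\ba(N_\ba,u)=\Z,
\end{equation}
and with $u\in v+M'$ if the short roots are special.

If they are not special, choose any $u_0\in M$ with $F_\ba u_0=F_\bb v$
and put $c=1$. If they are special, then $F_\ba$ and $F_\bb$ induce the
same map $M_2\to Q_2$. So we can choose such a $u_0$ in $v+M'$, and we put
$c=2$. We verify the hypothesis of Lemma~\ref{lem:coset} for $\ba$. For
$p=c=2$ it follows from $L_\bb(z,v)=1$, since the two words give the same
form on $M_2$ and the same subspace $N_2$. For $p\ne c$ suppose that
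$u_0+N_{\ba,p}\subseteq N_{\ba,p}^\perp$. Then $L_\ba$ vanishes on
$N_{\ba,p}$, so $L_\bb$ vanishes on $N_{\bb,p}$ by Lemma~\ref{lem:rank}.
Moreover $u_0=\iota_{\ba,p}\xi$ in $M_p$ for some $\xi$. In $Q_p$ this
gives $F_\bb v=\var_{w,p}\xi=F_\bb\iota_{\bb,p}\xi$. Hence
$v\in\iota_{\bb,p}\xi+N_{\bb,p}\subseteq N_{\bb,p}^\perp$, contrary to
$L_\bb(z,v)=1$. The claim follows.

Consider the words in $\calV\oplus\R$ with entries
\begin{equation*}
\big(\alpha_i,L_\ba(e_i,u)\big)\qquad\text{and}\qquad
\big(\beta_i,L_\bb(e_i,v)\big).
\end{equation*}
They generate root systems with the same finite image. The lattices of the
first one are $Q\oplus\Z$ and $Q'\oplus k\Z$, because of (\ref{eq:u}),
$kN_\ba\subseteq M'$ and $L_\ba(M',u)\subseteq k\Z$. The same holds for
the second one. Corresponding special entries have the same residue: for
long roots the new coordinate does not affect the residue, and for short
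roots we have $L_\ba(e_i,u)\equiv L_\bb(e_i,v)\bmod 2$. By
Corollary~\ref{cor:crit} the two words generate the same root system and
have the same multiplicities.

For the first word, the map $\iota$ sends $(\xi,t)\in\calV^*\oplus\R$ to
$\iota_\ba\xi+tu$. With $y=F_\ba u$, its variation is therefore
\begin{equation*}
(\xi,t)\mapsto\big(\var_w\xi+ty,~~(\var_w\xi,y)-\xi(y)+t\,q(y)\big).
\end{equation*}
Since $y=F_\bb v$, the second word has the same variation, and so the same
product.
\end{proof}

\begin{thm}\label{thm:unique}
Two words $\ba$ and $\bb$ in a root system, in particular in an EARS of
any type and nullity, are equivalent if and only if
\begin{enumerate}
\item they generate the same root system $\Delta$,
\item every orbit of $\Delta$ has the same multiplicity in both, and
\item for every component of $\Delta$, the subwords formed by the entries
in this component have the same product.
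\end{enumerate}
\end{thm}

\begin{proof}
A move on entries from different components just interchanges them. So the
conditions are necessary, and for the converse we may assume that $\ba$
and $\bb$ are similar. Repeated use of Proposition~\ref{prop:lift} leads
to similar words that are linearly independent. These are equivalent by
Proposition~\ref{prop:indep}. Moves commute with the projections and with
passing to the dual, so $\ba\sim\bb$.
\end{proof}

For existence it suffices to consider one component. We write $b_p'(w)$
for the number $b_p(w)$ computed in the dual. For $p\ne k$ the two numbers
agree, since $Q'/pQ'=Q/pQ$ and the variation is multiplied by $k$.

\begin{thm}\label{thm:exist}
Let $\Delta$ be irreducible and $w\in\calW_\Delta$. Let a positive integer
$n_O$ be given for every orbit $O$, and let $n_\sh$ and $n_\lng$ be their
sums over the short and the long orbits. There is a word generating
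$\Delta$ with product $w$ and multiplicities $n_O$ if and only if
\begin{enumerate}
\item there is a word in $\Delta$ with product $w$ whose number of entries
in $O$ is congruent to $n_O$ modulo $2$ for every $O$, and
\item $n_\sh+n_\lng\ge b_p(w)$ for all primes $p\ne k$, $n_\sh\ge b_k(w)$
and, if there are two lengths, $n_\lng\ge b_k'(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lem:rank}. For the converse assume that
$\Delta$ spans $\calV$. By Corollary~\ref{cor:crit}, finitely many roots
generate $\Delta$. Adding pairs to the word in (i), we find a word $\ba$
generating $\Delta$ with product $w$ and multiplicities $m_O\ge n_O$,
where $m_O\equiv n_O\bmod2$. Suppose $m_O>n_O$ for some $O$. It suffices
to show that $\ba\sim(\alpha,\alpha,\ba_0)$, where $\alpha\in O$ and
$\ba_0$ generates $\Delta$. By duality we may assume that $O$ is short.

By (ii) and Lemma~\ref{lem:rank}, the form $L$ is non-zero on every $N_p$.
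If $O$ is not special, put $u_0=0$ and $c=1$. If $O$ is special, choose
three entries $\alpha_i,\alpha_j,\alpha_l$ in $O$, lift $e_i+e_j\in N_2$
to $u_0\in N$, and put $c=2$. In this case $e_j+e_l\in N_2$ and
$L(e_j+e_l,u_0)$ is odd. In both cases Lemma~\ref{lem:coset} yields
$\delta\in u_0+cN\subseteq N$ such that $\lambda=L(\cdot,\delta)$
satisfies $\lambda(N)=\Z$. If $O$ is special, then $i$ and $j$ are the
only indices $h$ of short entries for which $\lambda(e_h)$ is odd.

Regard $\be=(e_1,\dots,e_n)$ as a word in $\R^n$ with the form $(Fx,Fy)$.
Its variation maps $\lambda$ to $\delta$, which lies in the radical. So
its product fixes the origin of $E_\lambda$ by (\ref{eq:var}). The root
system generated by the vectors $(\ol\alpha_h,\lambda(e_h))$ in
$\ol\calV\oplus\R$ has the lattices $\ol Q\oplus\Z$ and
$\ol{Q'}\oplus k\Z$. If $O$ is special, both parities occur in the last
coordinate of its short roots. By Corollary~\ref{cor:crit} it coincides
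with the system generated by $\ol\Delta\times\{0\}$ and $(\theta,1)$,
where $\theta\in\ol\Delta$ is short. Let $s$ be the reflection of
$E_\lambda$ belonging to $(\theta,1)$. If $O$ is not special, then $s$ is
conjugate to the reflection belonging to $(\theta,0)$. Otherwise exactly
two entries of the image of $\be$ are conjugate to $s$.

By Proposition~\ref{prop:vertex} we get $\be\sim(e_1',\dots,e_n')$, where
$e_1'$ and $e_2'$ both map to $(\theta,1)$. The other entries lie in
$\ker\lambda$, and their images generate $\ol\Delta$. Both $\lambda$ and
$L(\cdot,e_2'-e_1')$ take the values $1,1,0,\dots,0$ on the new basis, so
$e_2'-e_1'=\delta$. Applying $F$ gives $\ba\sim(\alpha,\alpha,\ba_0)$ with
$\alpha$ short. If $O$ is special, then $e_1'$ lies in the orbit of $e_i$
or $e_j$, because $\lambda(e_1')$ is odd. So $\alpha\in O$ in both cases.

Choose $z\in N$ with $\lambda(z)=1$. Its coefficients at $e_1'$ and $e_2'$
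add up to $1$. So $Fz=0$ expresses $\alpha$ as an integral combination of
the entries of $\ba_0$. Thus $\Delta(\ba_0)$ has the lattices $Q$ and
$Q'$. As $\ba_0$ still meets every orbit of $\Delta$,
Corollary~\ref{cor:crit} gives $\Delta(\ba_0)=\Delta$.
\end{proof}

\begin{exmp}
Let $R$ be simply laced of rank $\ell\ge2$, so that there is one orbit.
For $w\in\calW$ let $\mu(w)$ be the least number of generators of the
cokernel of $\var_w:\mathrm{Hom}(Q,\Z)\to Q$. Words of length $n$ with
product $w$ that generate $R^\times$ exist if and only if $\det w=(-1)^n$
and $n\ge\ell+\nu+\mu(w)$. They then form a single Hurwitz orbit.
\end{exmp}

\section{The Presentation by Conjugation}

In this section we apply the classification to relations. We first decide
which relations need no insertion. Then we prove the bound $n+2$,
determine when it is optimal, and derive the characterization of minimal
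EARSs. Throughout, $R$ is an EARS in $\calV$ with Weyl group $\calW$ and
nullity $\nu$.

\begin{defn}
A word \emph{collapses} if it is equivalent to a word of the form
$(\gamma_1,\gamma_1,\dots,\gamma_m,\gamma_m)$. A word in $R^\times$ is
\emph{even} if it has an even number of entries in every $\calW$-orbit.
\end{defn}

Since pairs can be carried aside, a word collapses if and only if moves
and deletions reduce it to the empty word.

\begin{prop}\label{prop:collapse}
A word $\ba$ collapses if and only if all orbits of $\Delta(\ba)$ have
even multiplicity and the subword in each component is a relation.
\end{prop}

\begin{proof}
The conditions are clearly necessary. For the converse we may assume that
$\Delta=\Delta(\ba)$ is irreducible. Put $d_\sh=\dim Q/Q'$ and
$d_\lng=\dim Q'/kQ$. As $b_k(1)=2d_\sh$, Lemma~\ref{lem:rank} shows that
$\ba$ has at least $2d_\sh$ short entries. By duality it has at least
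$2d_\lng$ long entries. We construct a generating set of $\Delta$ with one
root in each special orbit, and with $d_\sh$ or $d_\lng$ roots in a
non-special short or long orbit, respectively. (Such sets are known from
\cite{A1,AYY}.) Doubling its elements and adding further pairs then gives
a word similar to $\ba$, and Theorem~\ref{thm:unique} finishes the proof.

Lift a base of $\ol\Delta$ to $\Pi\subseteq\Delta$. Then
$Q=\Z\Pi\oplus\Lambda$ with $\Lambda=Q\cap\calV^0$. Put
$\Lambda'=Q'\cap\calV^0$, and let $S_\sh$ and $S_\lng$ be the projections
of $\Delta_\sh$ and $\Delta_\lng$ to $\Lambda$. By Lemma~\ref{lem:orbit}
they are unions of cosets of $k\Lambda$. They span $\Lambda/\Lambda'$ and
$\Lambda'/k\Lambda$, respectively. There is a basis of $\Lambda$
consisting of $\dim\Lambda/\Lambda'$ elements of $S_\sh$ and
$\dim\Lambda'/k\Lambda$ elements of $S_\lng$. For $k=3$ this follows from
the elementary divisor theorem, since then $S_\sh=\Lambda$ and
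$S_\lng=\Lambda'$. For $k=2$ we choose such a basis modulo $2\Lambda$ and
lift it, using that $\mathrm{GL}_d(\Z)\to\mathrm{GL}_d(\F_2)$ is onto.

Add to $\Pi$ roots of the corresponding lengths with these projections.
The resulting set generates a system with the lattices $Q$ and $Q'$, and
its residues form bases of $Q/Q'$ and $Q'/kQ$. Finally add one root from
each special orbit that is not yet represented. By
Corollary~\ref{cor:crit} this set has the required properties.
\end{proof}

The equivalence of (i) and (ii) in the next theorem is essentially known
(compare \cite{H2,H3,AS2}). The new statement is (iii).

\begin{thm}\label{thm:even}
For a relation $\ba$ of length $n$ in $R^\times$ the following are
equivalent:
\begin{enumerate}
\item It holds in $\widehat\calW$.
\item It is even.
\item It can be reduced to the empty word by moves, insertions and
deletions, through words of length at most $n+2$.
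\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i). All operations preserve the parity of the
number of entries in a $\calW$-orbit, so (i) implies (ii). Now let $\ba$
be an even relation with $n>0$. By induction it suffices to reach a
shorter word through words of length at most $n+2$.

Call a block $\bc$ of consecutive entries \emph{central} if its product
fixes $\calV$ pointwise. For such a block and any $\gamma\in R^\times$ we
have
\begin{equation*}
(\gamma,\gamma,\bc)\sim(\gamma,r_\gamma\bc,\gamma)
\sim(r_\gamma\bc,\gamma,\gamma).
\end{equation*}
So within the length bound we may replace a central block $\bc$ by $g\bc$
for any $g\in\calW$.

Sort $\ba$ into blocks according to the components of $\Delta(\ba)$. The
product of such a block fixes all vectors orthogonal to its entries. It
also fixes its entries, being inverse to the product of the other blocks.
These two sets of vectors span $\calV$, so each block is central. If there
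are two or more blocks, we can apply an element of $\calW$ to the first so
that it is not orthogonal to the second, because every $\calW$-orbit of
roots spans $\ol\calV$. This lowers the number of components. So we may
assume that $\Delta=\Delta(\ba)$ is irreducible.

If all orbits of $\Delta$ have even multiplicity, then $\ba$ collapses by
Proposition~\ref{prop:collapse}. Otherwise, since $\ba$ is even, two
distinct orbits $O$ and $O'$ of $\Delta$ lie in the same $\calW$-orbit.
They have the same length, so they are special. Passing to the dual of
$\Delta$, which does not change the reflections, we may assume that they
are short. Their residues differ. After interchanging them if necessary,
we find a homomorphism $\lambda:\Z\Delta\to\Z$ that is odd on $O$ and even
on $O'$.

Apply Lemmas~\ref{lem:peak} and~\ref{lem:walls} to the image of $\ba$ on
$E_\lambda$, formed for the span of $\Delta$. After moves, $\ba$ consists
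of one block of even length for each wall not through $o$ of a chamber at
$o$, followed by entries in $\ker\lambda$. One of these blocks, say
$\bc=(\gamma_1,\dots,\gamma_{2m})$, contains an entry from $O$. We choose
the signs so that all $(\ol\gamma_i,\lambda(\gamma_i))$ are equal. As
$\lambda$ is odd on $\bc$, there is an entry from $O'$ outside $\bc$.

We show that $\bc$ is central. Since $\Delta$ is irreducible, the chamber
is a simplex or a simplicial cone (\cite{Bou}~Ch.~V~\S3.9). So the affine
functions defining its walls are linearly independent. Hence some
$\eta\in\calV^*$ equals $1$ on $\bc$ and $0$ on all other entries. By
(\ref{eq:rec}) the vector $\iota\eta$ has the coefficient $(-1)^i$ at the
position of $\gamma_i$, and $0$ elsewhere. The variation of a relation is
zero, so $\sum(-1)^i\gamma_i=0$. By (\ref{eq:transl}) the block $\bc$ is
central.

Now apply an element of $\calW$ to $\bc$ that maps its entry from $O$ to
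an entry from $O'$ outside $\bc$. Carry one of the two equal entries next
to the other and delete them.
\end{proof}

\begin{lem}\label{lem:odd}
Let a relation generate an irreducible root system. Then it has an even
number of entries of each length, so every orbit of odd multiplicity is
special. If the short roots are special and $\rho_1,\dots,\rho_m$ are the
residues of the short orbits of odd multiplicity, then
\begin{equation*}
\sum_{i=1}^m\xi(\rho_i)\eta(\rho_i)=0
\qquad\text{for all }\xi,\eta\in(Q/Q')^*.
\end{equation*}
\end{lem}

\begin{proof}
The number $b_k(1)$ is even, and so is the rank of an alternating form.
Hence the first assertion follows from Lemma~\ref{lem:rank} and duality.
In the special case $\iota_2\xi=\sum\xi(\alpha_h)e_h$, summed over the
short entries. So the displayed sum is $\eta(\var_{1,2}\xi)=0$.
\end{proof}

\begin{exmp}\label{exmp:counter}
By Lemma~\ref{lem:orbit} there is a lattice $\Lambda_0$ of rank $\nu$ in
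$\calV^0$ with $\alpha+\Lambda_0\subseteq\calW\alpha$ for all
$\alpha\in R^\times$. For $\sigma,\tau\in\Lambda_0$ consider the word
\begin{equation*}
P(\alpha;\sigma,\tau)=(\alpha,~\alpha+\sigma,~\alpha+\sigma+\tau,~\alpha+\tau).
\end{equation*}
By (\ref{eq:rec}) its variation is
$\xi\mapsto(\xi(\sigma)\tau-\xi(\tau)\sigma)/q(\alpha)$. So its product
fixes $\calV$, and the variations of such words add under concatenation.
\begin{enumerate}
\item[a)] Let $\sigma,\tau$ be linearly independent and let $\alpha,\beta$
be orthogonal roots. Then
$P(\alpha;q(\alpha)\sigma,\tau)\,P(\beta;\tau,q(\beta)\sigma)$ is an even
relation. It does not collapse, since its two components have non-trivial
products. The word
$P(\alpha;\tau,q(\alpha)\sigma)\,P(\beta;q(\beta)\sigma,\tau)$ is a
relation with the same entries but other products on the components. So
condition (iii) of Theorem~\ref{thm:unique} cannot be weakened to
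$w(\ba)=w(\bb)$.
\item[b)] Let $\sigma,\tau,\rho\in\Lambda_0$ be linearly independent. Then
$P(\alpha;\sigma,\tau)\,P(\alpha+\rho;\tau,\sigma)$ is an even relation.
It generates a root system of type $A_1$ in which its eight entries have
distinct residues, so it does not collapse.
\end{enumerate}
\end{exmp}

\begin{thm}\label{thm:sharp}
If $\nu\le1$, or if $\nu=2$ and $R$ has type $A_1$, $BC_1$ or $A_2$, then
every relation collapses. For every other EARS there is an even relation,
of some length $n$, such that each reduction of it to the empty word
passes through a word of length $n+2$.
\end{thm}

\begin{proof}
Let $\ba$ be a relation in one of the listed cases. In the three types of
nullity $2$ there are no orthogonal roots, so $\Delta(\ba)$ has at most
one component. For $\nu\le1$ recall from the proof of
Theorem~\ref{thm:even} that the product on each component fixes $\calV$
pointwise. Here $\calV$ is $V$ or a degenerate hyperplane of $V$, so such
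an isometry of $V$ is the identity. In both cases the subword in each
component is a relation.

Consider a component whose short roots are special. Their residues lie in
an affine subspace of $Q/Q'$ that has dimension at most $\nu\le2$ and does
not contain $0$. On this subspace the characteristic function of any point
is a product of two linear forms. So by Lemma~\ref{lem:odd} no short orbit
has odd multiplicity. Together with duality and the first assertion of
that lemma, this shows that all multiplicities are even. Hence $\ba$
collapses by Proposition~\ref{prop:collapse}.

In all other cases Example~\ref{exmp:counter} gives an even relation that
does not collapse. Take a shortest one. No equivalent word contains a
pair, since deleting it would give a shorter example. So in any reduction
the first operation other than a move is an insertion.
\end{proof}

We can now state the sharp form of the theorem of \cite{H1}.

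\begin{thm}\label{thm:main}
For an EARS $R$ of any type and nullity the following are equivalent:
\begin{enumerate}
\item $R$ is minimal.
\item $\calW$ has the presentation by conjugation with respect to $R$.
\item Every relation that generates $R^\times$ can be reduced to the empty
word by moves and deletions alone.
\item For all $n$, every relation of length $n$ can be reduced to the
empty word through words of length at most $n+2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:even}, each of (ii) and (iv) says that all relations
are even. By Proposition~\ref{prop:collapse} so does (iii), since any
relation can be made to generate $\Delta=R^\times$ by adding pairs. If $R$
is not minimal, then some $r_\gamma$ is a product of reflections from
other orbits, which gives a relation that is not even.

Conversely, suppose that an orbit $O$ has odd multiplicity in a relation
generating $\Delta$. By duality and Lemma~\ref{lem:odd} we may assume that
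$O$ is short and special, and there is another short orbit. So
$\Delta_0=\Delta\setminus O$ is a $\calW$-invariant root system with
$\ol\Delta_0=\ol\Delta$. For $\beta\in O$ there is $y\in\Delta_0$ with
$\ol y=\ol\beta$, and then $2\beta=y-r_\beta y\in\Z\Delta_0$. Hence
$Q'\subseteq\Z\Delta_0$. Taking $\xi=\eta$ in Lemma~\ref{lem:odd} shows
that the residue of $O$ is a sum of residues of other short orbits.
Therefore $\Z\Delta_0=Q$, and the second lattice of $\Delta_0$ is
$2Q+\Z\Delta_\lng=Q'$.

By Lemma~\ref{lem:orbit}, applied to $\Delta_0$ and an element $x\in O$,
the normal subgroup $\calW_{\Delta_0}$ of $\calW$ is transitive on $O$. So
all reflections of $O$ have the same image $t$ in
$\calW/\calW_{\Delta_0}$. This element generates the quotient and
satisfies $t^2=1$. The given relation shows that an odd power of $t$ is
trivial. Thus $\calW=\calW_{\Delta_0}$, and $R$ is not minimal.
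\end{proof}

Every EARS contains a minimal EARS with the same Weyl group
(\cite{H1}~Section~4). So every EAWeG has the properties (iii) and (iv)
with respect to a suitable EARS.

\end{document}
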